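\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\bfu{\mathbf{u}}
\def\bfw{\mathbf{w}}
\def\bff{\mathbf{f}}
\def\bfh{\mathbf{h}}
\def\bfm{\mathbf{m}}
\def\bfp{\mathbf{p}}
\def\bfP{\mathbf{P}}
\def\bfF{\mathbf{F}}
\def\bfR{\mathbf{R}}
\def\bflam{\boldsymbol{\lambda}}
\def\bfphi{\boldsymbol{\phi}}
\def\bfpsi{\boldsymbol{\psi}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Corrections of perturbed Fuchsian systems]{Corrections and normal forms of perturbed Fuchsian systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of R.~D.~Costin's theorem that a nonlinear perturbation of a Fuchsian system with two finite singularities has a unique correction making it formally linearizable. When expanded at one of the singular points, the homological equation becomes a first order recurrence. This one recurrence yields the existence of the correction, its uniqueness, and the polynomial character of the linearizing map. It also gives the normal forms, and a closed formula for the obstruction at each order.
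\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}

Let $A,B$ be complex $d\times d$ matrices and let $D\subset\CC$ be a domain containing $1$ and $-1$. The equations considered are
\be\label{sys}
\frac{d\bfu}{dx}=M(x)\bfu+\frac{\bff(x,\bfu)}{x^2-1},\qquad M(x)=\frac{A}{x-1}+\frac{B}{x+1},
\ee
where $\bfu\in\CC^d$, $x\in D$, and
\be\label{pol}
\bff(x,\bfu)=\sum_{|\bfm|\geq 2}\bff_\bfm(x)\bfu^\bfm,\qquad \bff_\bfm\in\CC^d[x].
\ee
The degrees of the polynomials $\bff_\bfm$ need not be bounded. The changes of variables allowed are the formal series
\be\label{map}
\bfu=\bfw+\bfh(x,\bfw)=\bfw+\sum_{|\bfm|\geq 2}\bfh_\bfm(x)\bfw^\bfm,\qquad \bfh_\bfm\ \text{analytic on }D.
\ee
A series (\ref{map}) \emph{linearizes} an equation if it transforms it into $\bfw'=M(x)\bfw$.

\subsection{Motivation.}

A generic system (\ref{sys}) can be linearized near $x=1$ and near $x=-1$, but the two local maps need not match. Costin \cite{C1} showed that the mismatch is removed by subtracting from $\bff$ a series which does not depend on $x$. This series is analogous to the correction of a resonant vector field studied by \'Ecalle and Vallet \cite{EV}.

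The theorem makes three assertions: the correction exists, it is unique, and the coefficients $\bfh_\bfm$, which are only required to be analytic, are polynomials. The aim of the present paper is to obtain all three from one elementary computation.

\subsection{Earlier proofs and the method used here.}

\subsubsection{Notations.}
Throughout, $\NN=\{0,1,2,\ldots\}$. For $\bfm\in\NN^d$ we write $|\bfm|=\sum m_i$, $\bfw^\bfm=\prod w_i^{m_i}$ and $\bfm\cdot\bflam=\sum m_i\lambda_i$. The space of homogeneous polynomial maps $\CC^d\to\CC^d$ of degree $n$ is denoted by $\cP_n$, and is given any norm. A $d\times d$ matrix $C$ acts on each $\cP_n$ by
$$(J_C\,\bfp)(\bfw)=d_\bfw\bfp\;C\bfw-C\bfp(\bfw).$$

\subsubsection{Earlier proofs.}
The problem reduces, order by order in $\bfw$, to a linear nonhomogeneous Fuchsian system, the homological equation. In \cite{C1} its polynomial solutions are found from a second order recurrence, obtained by expanding at the regular point $x=0$. Uniqueness of the correction also requires that there be no other solutions analytic on $D$, and this is stated without proof in \cite[Remark 2]{C1}.

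A proof is given in \cite[\S4.2]{C3}, where the theorem is extended to any number of singularities and to $\bff$ analytic in $x$. It is noted there that an analytic solution is entire. Its growth is estimated by variation of constants, using the structure of a fundamental matrix at infinity. Liouville's theorem and a comparison of dominant terms then give uniqueness. Existence is proved separately, by expansions in matrix-valued polynomials of Rodrigues type \cite[\S4.3]{C3}. For simultaneously diagonalizable $A$ and $B$ there is also a proof by Euler integrals \cite{C2}.

\subsubsection{The present proof.}
The reduction to the homological equation is the usual one, as in \cite{C1}. The equation is then expanded at the singular point $x=-1$, where the recurrence has first order, and the recurrence is read \emph{downward}. Started from zero, it produces the polynomial solution. It also shows that the coefficients of any other solution decay at most geometrically, which is impossible for an entire function. No special polynomials, fundamental matrices, integrals or estimates at infinity are needed.

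The ingredients are classical. A first order recurrence is the characteristic feature of hypergeometric series (see \cite{Tirao} for matrix coefficients), and the termination argument is the one familiar from Legendre's equation. The eigenvalues of $J_C$ come from Poincar\'e's theory of normal forms \cite[\S22]{Arnold}. Expansions at a singular point also occur in \cite[\S4.1]{C3}, where they are solved upward to obtain local solutions. The observation that solutions analytic on $D$ are entire is taken from \cite{C3}. It is treated there as evident, and is proved here in \S\ref{AppCont}.

\section{Main Results}

\subsection{Assumptions.}\label{Assum}

The only hypothesis is that the eigenvalues $\bflam=(\lambda_1,\ldots,\lambda_d)$ of $\Lambda=A+B$ satisfy
\be\label{nonres}
k+\bfm\cdot\bflam-\lambda_j\neq 0\qquad\text{for } k\in\NN,\ \ \bfm\in\NN^d,\ |\bfm|\geq 2,\ \ 1\leq j\leq d.
\ee
This is condition (c) of \cite{C1}. The restriction $|\bfm|\geq2$ is implicit there and explicit in \cite{C3}.

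\subsection{Existence and uniqueness of the correction.}

\begin{Theorem}[{\cite[Theorem 3]{C1}}]\label{ThCor}
Let $\bff$ be as in (\ref{pol}) and assume (\ref{nonres}). There is exactly one formal series $\bfphi(\bfu)=\sum_{|\bfm|\geq2}\bfphi_\bfm\bfu^\bfm$, with $\bfphi_\bfm\in\CC^d$, for which
\be\label{cor}
\frac{d\bfu}{dx}=M(x)\bfu+\frac{\bff(x,\bfu)-\bfphi(\bfu)}{x^2-1}
\ee
is linearized by a series (\ref{map}). The linearizing series is also unique, and its coefficients $\bfh_\bfm$ are polynomials.
\end{Theorem}

{\bf Remarks.}

{\bf 1.} In \cite{C1} it is further assumed that the eigenvalues of $A$ and of $B$ are nonintegers satisfying a Diophantine condition, that $D$ is simply connected, and that (\ref{pol}) converges. None of this is used below.

{\bf 2.} By uniqueness, (\ref{sys}) is itself formally linearizable precisely when $\bfphi=0$. Each homogeneous part of $\bfphi$ is computed from the terms of lower order by the finite sum (\ref{closed}).

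\subsection{Normal forms.}

\begin{Theorem}[{\cite[Theorem 4]{C1}}]\label{ThNF}
Under the same hypotheses there is exactly one formal series $\bfpsi(\bfw)=\sum_{|\bfm|\geq2}\bfpsi_\bfm\bfw^\bfm$, with $\bfpsi_\bfm\in\CC^d$, for which a series (\ref{map}) transforms (\ref{sys}) into
\be\label{NF}
\frac{d\bfw}{dx}=M(x)\bfw+\frac{\bfpsi(\bfw)}{x^2-1}.
\ee
This series (\ref{map}) is unique, and its coefficients are polynomials.
\end{Theorem}

\section{Proofs}

From now on functions of $x$ are written in the variable $z=x+1$, and $D$ is translated accordingly. The singular points become $z=0$ and $z=2$, and
$$x^2-1=z(z-2),\qquad (x^2-1)M=z\Lambda-2B.$$

\subsection{Proof of Theorem \ref{ThCor}.}

\subsubsection{Reduction to the homological equation.}\label{Reduc}

Let
$$\cL=z(z-2)\,\partial_z+zJ_\Lambda-2J_B .$$
By the chain rule, (\ref{map}) linearizes (\ref{cor}) if and only if
\be\label{conj}
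\cL\bfh+\bfphi(\bfw)=\bff(z,\bfw+\bfh)-\left[\bfphi(\bfw+\bfh)-\bfphi(\bfw)\right].
\ee
Let $\bfh_n$, $\bfphi_n$ and $\bfR_n$ be the parts of degree $n$ in $\bfw$ of $\bfh$, of $\bfphi$ and of the right side of (\ref{conj}). Then (\ref{conj}) reads
$$\cL\bfh_n+\bfphi_n=\bfR_n,\qquad n\geq2.$$
Inserting a component of $\bfh_l$ into a monomial of degree $q$ produces terms of degree at least $l+q-1$. This exceeds both $l$ and $q$, since $l,q\geq 2$. Hence $\bfR_n$ involves only $\bff$ and the $\bfh_l,\bfphi_l$ with $l<n$, and it is a polynomial in $z$ if these $\bfh_l$ are. Theorem \ref{ThCor} therefore follows, by induction on $n$, from the next lemma.

\begin{Lemma}\label{Main}
Assume (\ref{nonres}). Let $n\geq 2$ and let $\bfF=\sum_k\bfF_kz^k$ be a polynomial with coefficients in $\cP_n$. There is exactly one pair $(\bfP,\bfphi)$, with $\bfP:D\to\cP_n$ analytic and $\bfphi\in\cP_n$, such that
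\be\label{hom}
\cL\bfP+\bfphi=\bfF .
\ee
Moreover, $\bfP$ is a polynomial in $z$.
\end{Lemma}

\subsubsection{Proof of Lemma \ref{Main}.}

The operators $k+J_\Lambda$, $k\in\NN$, are invertible on $\cP_n$ by (\ref{nonres}), because
$$\det(k+J_\Lambda)=\prod_{|\bfm|=n}\ \prod_{j=1}^d\,(k+\bfm\cdot\bflam-\lambda_j).$$
Indeed, if $\Lambda$ is diagonal in a basis $\mathbf e_1,\ldots,\mathbf e_d$, then in the corresponding coordinates the maps $\bfw^\bfm\mathbf e_j$ form an eigenbasis of $J_\Lambda$, with eigenvalues $\bfm\cdot\bflam-\lambda_j$. Diagonalizable matrices are dense and both sides are continuous in $\Lambda$, so the formula holds in general.

For $\bfp\in\cP_n$ we have
$$\cL(z^k\bfp)=z^{k+1}(k+J_\Lambda)\bfp-2z^k(k+J_B)\bfp .$$
In terms of the Taylor series $\bfP=\sum_k\bfp_kz^k$, equation (\ref{hom}) is thus equivalent to
\be\label{rec}
\begin{aligned}
\bfp_k&=(k+J_\Lambda)^{-1}\left[\,2(k+1+J_B)\,\bfp_{k+1}+\bfF_{k+1}\right]\qquad(k\geq0),\\
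\bfphi&=2J_B\,\bfp_0+\bfF_0 .
\end{aligned}
\ee
The operator $(k+J_\Lambda)^{-1}(k+1+J_B)$ tends to the identity as $k\to\infty$. Fix an integer $K\geq0$ so that for all $k\geq K$ its norm is at most $3/2$ and $\bfF_{k+1}=0$.

The choice $\bfp_k=0$ for $k\geq K$ satisfies the equations with $k\geq K$. The remaining ones then determine $\bfp_{K-1},\ldots,\bfp_0,\bfphi$ in turn, and this gives a polynomial solution.

No other choice is possible. For any solution of (\ref{rec}) and $k\geq K$ we have $|\bfp_k|\leq3|\bfp_{k+1}|$, so the sequence $3^k|\bfp_k|$, $k\geq K$, is nondecreasing. On the other hand, a solution $\bfP$ analytic on $D$ is entire, since $D$ contains both finite singular points of the linear equation (\ref{hom}) (see \S\ref{AppCont}). Therefore $3^k|\bfp_k|\to0$, which forces $\bfp_k=0$ for all $k\geq K$. \qed

\medskip

{\bf Remark.} Unwinding (\ref{rec}) gives the obstruction in closed form:
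\be\label{closed}
\bfphi=\bfF_0+\sum_{k\geq1}G_0G_1\cdots G_{k-1}\,\bfF_k,\qquad G_k=2(k+J_B)(k+J_\Lambda)^{-1}.
\ee

\subsection{Proof of Theorem \ref{ThNF}.}

The series (\ref{map}) transforms (\ref{sys}) into (\ref{NF}) if and only if
$$\cL\bfh+\bfpsi(\bfw)=\bff(z,\bfw+\bfh)-d_\bfw\bfh\;\bfpsi(\bfw).$$
The product $d_\bfw\bfh_l\,\bfpsi_q$ has degree $l+q-1$. As in \S\ref{Reduc}, the part of degree $n$ of the right side therefore involves only $\bff$ and the $\bfh_l,\bfpsi_l$ with $l<n$, and it is a polynomial in $z$ if these $\bfh_l$ are. Lemma \ref{Main} and induction on $n$ complete the proof. \qed

\section{Appendices}

\subsection{Solutions analytic on $D$ are entire.}\label{AppCont}

Let $\bfP$ be a solution of (\ref{hom}) analytic on $D$. A power series with finite radius of convergence has a singular point on its circle of convergence. So it suffices to continue the germ of $\bfP$ at $z=0$ along every ray from $0$. Solutions of the linear equation (\ref{hom}) continue along all paths avoiding $0$ and $2$, and the only thing to check is that the continuation along the positive axis is analytic at $z=2$. This is clear if $[0,2]\subset D$.

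In general, let $\gamma:[0,1]\to D$ be a simple polygonal arc from $0$ to $2$, parametrized linearly on an initial interval $[0,\sigma]$. It is straightened by the rescaling commonly used to deform an embedding into a linear map:
$$\gamma_s(t)=\frac{2\,\gamma(st)}{\gamma(s)},\qquad \sigma\leq s\leq1,\quad 0\leq t\leq 1 .$$
Each $\gamma_s$ goes from $0$ to $2$, and it avoids both points for $0<t<1$ because $\gamma$ is injective. Also $\gamma_1=\gamma$ and $\gamma_\sigma(t)=2t$.

Let $U\subset D$ be a disk centered at $2$. By uniform continuity there is $\tau\in(0,1)$ with $\gamma_s(\tau)\in U$ for all $s$. The germ of $\bfP$ at $0$ continues along each path $\gamma_s|_{[0,\tau]}$. By the monodromy theorem the terminal germs are continuations of one another along the path $s\mapsto\gamma_s(\tau)$, which lies in $U$. For $s=1$ the terminal germ is that of $\bfP|_U$, since $\gamma$ lies in $D$. The same is then true for $s=\sigma$. Thus continuation along the positive axis leads to $\bfP|_U$, which is analytic at $z=2$. \qed

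\subsection{An example: dimension one.}

For $d=1$, $A=a$, $B=b$, the operators $J_B$ and $J_\Lambda$ act on $\cP_n$ as multiplication by $(n-1)b$ and $(n-1)(a+b)$. With $(c)_k=c(c+1)\cdots(c+k-1)$, formula (\ref{closed}) becomes
$$\phi=\sum_{k\geq0}2^k\,\frac{\big((n-1)b\big)_k}{\big((n-1)(a+b)\big)_k}\;F_k .$$
Take $n=2$, $a=b$ and $f=(\alpha x^2+\beta x)u^2$. Since $\alpha x^2+\beta x=(\alpha-\beta)+(\beta-2\alpha)z+\alpha z^2$, the coefficient of $u^2$ in the correction is
$$(\alpha-\beta)+(\beta-2\alpha)+\frac{2(a+1)}{2a+1}\,\alpha=\frac{\alpha}{2a+1},$$
in agreement with the Riccati example of \cite{C1}.

\end{document}
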